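\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Leb}{Leb}

\title{A Zador theorem for the recursive quantization\\ of a diffusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
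\maketitle

\begin{abstract}
A recursive quantization scheme reads $n$ Brownian increments one at a time and keeps one of $N$ states between two readings. We find the exact asymptotics of the smallest quadratic error with which such a scheme can reproduce the Euler scheme of a nondegenerate $d$-dimensional diffusion. The minimum is taken over all measurable update rules, not only over projections on grids. Whenever $n\to\infty$ and this minimum tends to zero, its square is equivalent to $Q\,nN^{-2/d}$, where $Q$ is the time integral of the Zador constants of the marginals in a Riemannian metric given by the tangent flow. The optimum is attained by running the algorithm of Pag\`es and Sagna in this metric. We characterize the models for which their Euclidean algorithm is optimal, and we find the optimal dispatching of the grid sizes. When the target is the diffusion itself, $n$ is free and the diffusion vector fields do not commute, the optimal error is equivalent to an explicit constant times $N^{-1/(2d)}$: recursion halves Zador's exponent. For arbitrary Lipschitz coefficients, convergence is possible if and only if $N/n^{r/2}\to\infty$, where $r$ is the rank of the noise. The lower bounds rest on a local limit theorem valid for every convergent scheme, which we derive from the weak type $(1,1)$ estimate for the heat operator.
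\end{abstract}

\section{Introduction}

Optimal quantization, which originates in signal transmission, asks how well a random vector can be replaced by one taking $N$ values. Its central result is Zador's theorem: for a density on $\R^d$ with enough moments, the smallest quadratic error is equivalent to an explicit constant times $N^{-1/d}$ (see~\cite{GL}). In Numerical Probability the method is applied to Markov processes, in order to compute the conditional expectations met in optimal stopping (see~\cite{BP}) or in nonlinear filtering (see~\cite{PP}). One then needs a grid at every date, together with a rule for passing from one grid to the next. This paper establishes a counterpart of Zador's theorem for this dynamic setting.

Let $W$ be a $q$-dimensional Brownian motion and let $X$ be the $\R^d$-valued solution of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,\qquad t\in[0,1],
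\end{equation}
with Lipschitz coefficients. Put $\Delta=1/n$, $t_k=k\Delta$ and $Z_k=(W_{t_k}-W_{t_{k-1}})/\sqrt\Delta$. The Euler scheme is
\[
\bar X_0=x_0,\qquad \bar X_k=\cE(\bar X_{k-1},Z_k),\qquad \cE(x,z)=x+\Delta b(x)+\sqrt\Delta\,\sigma(x)z.
\]
The recursive marginal quantization of Pag\`es and Sagna~\cite{PS15} alternates Euler steps and projections:
\begin{equation}\label{rmq}
\wh X_0=x_0,\qquad \wt X_k=\cE(\wh X_{k-1},Z_k),\qquad \wh X_k={\rm Proj}_{\Gamma_k}(\wt X_k),
\end{equation}
where $\Gamma_k$ is an optimal grid of size $N_k$ for $\wt X_k$. For $N_k=N$, their main theorem gives $\|\bar X_n-\wh X_n\|_2\le CnN^{-1/d}$. The method was extended to product grids in~\cite{FPS} and to higher order schemes in~\cite{MRKP}. A general analysis, which includes the weak error bound $CnN^{-2/d}$, is given in~\cite{PS18}.

These are upper bounds for particular algorithms. Take for instance the local volatility model of~\cite{PS15}, which is quantized there with $n=120$ and $N=300$ or $400$. The bounds do not say how many points are really needed for a given $n$, nor how a total budget is best shared among the dates. Above all, \eqref{rmq} is greedy: each grid is chosen with no regard for what follows. A scheme which plans ahead, or whose states are not positions in $\R^d$ at all, could conceivably do much better.

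\bigskip
{\em Finite-state schemes}. We call {\em scheme} with sizes $N_1,\dots,N_n$ any recursion
\begin{equation}\label{scheme}
S_0\ \text{constant},\qquad S_k=F_k(S_{k-1},Z_k),\quad k=1,\dots,n,
\end{equation}
in which $F_k$ is a Borel map taking at most $N_k$ values, together with an output $F_*(S_n)\in\R^d$. Its {\em error} is $\|\bar X_n-F_*(S_n)\|_2$. We write $e(n,N)$ for the infimum of the error under the constraint $\max_kN_k\le N$, and $\bar e(n,N)$ for the infimum under the constraint $N_1+\dots+N_n\le nN$.

Suppose that the coefficients are $C^1$ and that the diffusion is nondegenerate. Let $p_t$ be the density of $X_t$, let $\nabla\Phi(t,x)$ be the Jacobian matrix of the flow of~\eqref{sde} between the times $t$ and $1$, and let $A(t,x)=\E[\nabla\Phi(t,x)^\star\nabla\Phi(t,x)]$. Our main result, Theorem~\ref{thm:main}, states that
\[
e(n,N)^2\sim Q\,nN^{-2/d},\qquad
Q=J_d\int_0^1\Big(\int_{\R^d}p_t(x)^{\frac d{d+2}}\det A(t,x)^{\frac1{d+2}}\,dx\Big)^{1+\frac2d}dt,
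\]
as soon as $n\to\infty$ and $nN^{-2/d}\to0$. Here $J_d$ is the constant of Zador's theorem. The condition on $N$ cannot be weakened. Indeed, for any Lipschitz coefficients, $e(n,N)\to0$ if and only if $nN^{-2/r}\to0$, where $r$ is the essential supremum of the rank of $\sigma(X_t)$ (Theorem~\ref{thm:rank}).

The constant $Q$ is reached by the greedy recursion~\eqref{rmq}, once the Euclidean norm is replaced by the metric $A$ (Theorem~\ref{thm:greedy}). Thus the choice of the metric is, to first order, all that can be gained by planning ahead. Finally, if the target is $X_1$ and $n$ may be chosen freely, the best error with $N$ states is equivalent to $(4\kappa Q)^{1/4}N^{-1/(2d)}$, where $\kappa>0$ measures the Lie brackets of the columns of $\sigma$ (Theorem~\ref{thm:diff}).

The difficulty lies in the lower bounds. An orthogonal decomposition bounds the squared error of any scheme from below by a sum of $n$ quantization errors, but the laws to be quantized are produced by the scheme itself. They converge weakly, and this gives no lower bound on a Zador constant. The error of the scheme may be far larger than the length $\sqrt\Delta$ over which one increment smooths a law. At the intermediate scales a scheme might gather its states in clusters, which are cheap to quantize. We prove that this is impossible: for {\em every} convergent scheme, these laws converge in total variation, on average over time (Proposition~\ref{prop:llt}).

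Several ingredients have precedents. The additivity of successive losses is known as distortion accumulation in the computation of Gaussian sums over networks (see~\cite{YGK}). Lower bounds for finite-state machines belong to the theory of inference with limited memory, surveyed in~\cite{BOS}. The closest ones are those of Braverman, Garg and Woodruff~\cite{BGW} and of Braverman, Garg and Zamir~\cite{BGZ}, who show that the majority of $n$ random bits cannot be approximated without polynomially many states. For a scalar Brownian motion, Theorem~\ref{thm:rank} is a Gaussian relative of their results. Wu, Wang and Deng~\cite{WWD} also analyze repeated compression by conditional expectations, and obtain the order of the risk in streaming mean estimation. These three works concern neither exact constants nor nonlinear flows. Static Zador theorems for fields of matrices can be found in~\cite{BoP}. The idea of combining a weak type estimate with positivity to obtain convergence in total variation comes from Allard's strong constancy lemma~\cite{Al} and from De Philippis and Rindler~\cite{DR}. We use a parabolic form of it.

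Section~\ref{sec:back} collects what we need about static quantization. Section~\ref{sec:main} states the main theorems and proves the lower bounds. Section~\ref{sec:constr} constructs optimal schemes, and Section~\ref{sec:ex} gives examples. The local limit theorem is proved in the appendix.

\bigskip
\noindent{\sc Notations}. The transpose of a matrix $M$ is $M^\star$, the symbol $|\cdot|$ denotes Euclidean and Frobenius norms, $M:M'=\Tr(M^\star M')$ and $|x|_B^2=x^\star Bx$. The operators $\nabla$ and $D^2$ act on space variables. The total variation norm of a measure is $\|\nu\|$, and a density is identified with the measure it defines. For a random weight $w\ge0$, $\E[w;Y\in\cdot\,]$ is the law of $Y$ weighted by $w$. We set
\[
\cF_k=\sigma(W_s,\ s\le t_k),\qquad k(t)=\lceil nt\rceil,\qquad \alpha=\frac d{d+2},\qquad \rho=nN^{-2/d}.
\]
Limits are taken along sequences whose index is omitted. The constants $c,C>0$ do not depend on $k$, $n$, $N$ or the scheme.

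\section{Background on optimal quantization}\label{sec:back}

We use the two classical estimates in a form valid for measures of any finite mass, which follows from the usual one by homogeneity.

\begin{thm}
$(a)$ {\bf Zador Theorem} (see~\cite{GL}). For every $m\ge1$ there is a constant $J_m\in(0,\infty)$, with $J_1=1/12$, such that for every compactly supported integrable $f\ge0$ on $\R^m$,
\[
\lim_{L\to\infty}L^{2/m}\inf_{{\rm card}\,\Gamma\le L}\int\dist(y,\Gamma)^2f(y)\,dy=J_m\Big(\int f^{\frac m{m+2}}\Big)^{1+\frac2m}.
\]
$(b)$ {\bf Pierce Lemma} (see~\cite{GL,LP}). For every finite measure $\nu\ge0$ on $\R^m$ and every $L\ge1$,
\[
\inf_{{\rm card}\,\Gamma\le L}\int\dist(y,\Gamma)^2\,\nu(dy)\le C_mL^{-2/m}\|\nu\|^{1/3}\Big(\int|y|^3\nu(dy)\Big)^{2/3}.
\]
\end{thm}

The next two lemmas show that both halves of Zador's theorem are stable under convergence in total variation, at whatever speed.

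\begin{lem}\label{lem:low}
Consider a sequence of random variables $S$ taking at most $L$ values, with $L\to\infty$. For $i$ in a fixed finite set, let $\Omega_i\in\sigma(S)$ be disjoint events and $0\le w_i\le{\bf 1}_{\Omega_i}$ random weights. Let $Y_i,\wh Y_i$ be random vectors of $\R^m$, where $\wh Y_i$ is a function of $S$. If $\E[w_i;Y_i\in\cdot\,]$ converges in total variation to a compactly supported $f_i\in L^1(\R^m)$, then
\[
\liminf L^{2/m}\sum_i\E\big[w_i|Y_i-\wh Y_i|^2\big]\ge J_m\Big(\sum_i\int f_i^{\frac m{m+2}}\Big)^{1+\frac2m}.
\]
\end{lem}

\begin{proof}[{\bf Proof}]
Translating each pair $(Y_i,\wh Y_i)$ by a fixed vector, we may assume that the $f_i$ have disjoint supports. Put $f=\sum_if_i$ and $\nu=\sum_i\E[w_i;Y_i\in\cdot\,]$. The values taken by the $\wh Y_i$ on the respective $\Omega_i$ form a set of at most $L$ points. Given $\eta>0$, add to it a regular grid of at most $\eta L$ points, so that the resulting set $\Gamma$ satisfies $\dist(\cdot,\Gamma)^2\le C(\eta L)^{-2/m}$ on the support of $f$. The sum to be estimated is at least
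\[
\int\dist(y,\Gamma)^2\nu(dy)\ge\int\dist(y,\Gamma)^2f(y)\,dy-C(\eta L)^{-2/m}\|\nu-f\|.
\]
Apply Zador's theorem at level $(1+\eta)L$ and let $\eta\to0$.
\end{proof}

A {\em metric} is a continuous field $B(t,x)$ of symmetric matrices on $[0,1]\times\R^d$ such that $cI\le B\le CI$. The associated optimal distortion of a random vector $Y$ is
\[
D_L(Y,B,t)=\inf_\pi\E|Y-\pi(Y)|^2_{B(t,\pi(Y))},
\]
where $\pi:\R^d\to\R^d$ runs over the Borel maps with at most $L$ values.

\begin{lem}\label{lem:up}
Let $B$ be a metric, $L\to\infty$ and $t'\to t$. Consider a sequence of random vectors $Y$, bounded in $L^3$, whose laws converge in total variation to a density $p$. Then
\[
\limsup L^{2/d}D_L(Y,B,t')\le J_d\Big(\int p(x)^\alpha\det B(t,x)^{\frac1{d+2}}dx\Big)^{1+\frac2d}.
\]
\end{lem}

\begin{proof}[{\bf Proof}]
Fix $\eta,\delta\in(0,1)$. Approximating $p$ on a large cube, we find finitely many closed cubes $\cC_i$ with disjoint interiors, numbers $p_i>0$ and matrices $B_i>B(t,\cdot)$ on $\cC_i$ with two properties. First, $f=\sum_ip_i{\bf 1}_{\cC_i}$ satisfies $\|f-p\|\le\delta$. Second, the sum $z$ of the numbers $z_i=\Leb(\cC_i)p_i^\alpha(\det B_i)^{1/(d+2)}$ exceeds the integral in the statement by at most $\delta$.

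Apply Zador's theorem to the uniform law on $B_i^{1/2}\cC_i$ with $\lfloor(1-\eta)Lz_i/z\rfloor$ points, which may be taken in this convex set. Returning to the original coordinates, we get a grid $\Gamma$ such that
\[
\int\min_{y\in\Gamma}|x-y|^2_{B(t',y)}f(x)\,dx\le(1+o(1))\,J_d\,z^{1+2/d}\big((1-\eta)L\big)^{-2/d}.
\]
The law $\PP_Y$ is at most $f+\nu$, where $\nu=(\PP_Y-f)^+\le\PP_Y$ has mass at most $\delta+o(1)$. By Pierce's lemma, $\lfloor\eta L\rfloor$ further points bring the contribution of $\nu$ below $C\delta^{1/3}(\eta L)^{-2/d}$. Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\section{Finite-state quantization of the Euler process}\label{sec:main}

\subsection{The setting}

It costs nothing, and it will be needed for Theorem~\ref{thm:diff}, to allow a correction of Milstein type. From now on
\begin{equation}\label{step}
\cE(x,z)=x+\Delta b(x)+\sqrt\Delta\,\sigma(x)z+\Delta\sum_{i,l=1}^qh_{il}(x)(z_iz_l-\delta_{il}),
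\end{equation}
where $b$, $\sigma$ and $h$ are Lipschitz, and $\bar X$, $e$, $\bar e$ are defined with this map. The Euler scheme is the case $h=0$. For $p\ge2$, $Z\sim{\cal N}(0;I_q)$ and $n$ large, we have the standard estimates
\begin{equation}\label{std}
\begin{gathered}
(1-C\Delta)|x-y|\le\|\cE(x,Z)-\cE(y,Z)\|_p\le(1+C\Delta)|x-y|,\\
\E|\cE(x,Z)|^p\le(1+C\Delta)|x|^p+C\Delta,\qquad \max_k\|\bar X_k-X_{t_k}\|_p\le C\sqrt\Delta.
\end{gathered}
\end{equation}
The lower bound follows from $\E\,\cE(x,Z)=x+\Delta b(x)$. Let $\Phi_k(x)$ be the value at step $n$ of the recursion $\cE$ started from $x$ at step $k$. It is a function of $x,Z_{k+1},\dots,Z_n$, and $\bar X_n=\Phi_k(\bar X_k)$. By~\eqref{std},
\begin{equation}\label{bilip}
c|x-y|\le\|\Phi_k(x)-\Phi_k(y)\|_2\le C|x-y|.
\end{equation}

The exact constants are obtained under the assumption
\[
(\mathcal H)\qquad b,\sigma,h\ \text{ are }C^1,\quad\text{and}\quad \rank\sigma(X_t)=d\quad dt\otimes\PP\text{-a.e.}
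\]
Neither boundedness nor uniform ellipticity is required. We will use the following consequence of Krylov's estimate \cite[Chapter~2, \S\S2--3]{Kr}.

\smallskip
\noindent{\bf (K)} {\em Let $dY_t=u_tdt+\beta_tdW_t$ in $\R^m$, with $u,\beta$ continuous and adapted. Restrict $dt\otimes\PP$ to the set where $\beta_t$ has rank $m$. The image of this measure by $(t,Y_t)$ is absolutely continuous on $\R^{1+m}$.}

\smallskip
In particular, under $(\mathcal H)$, $X_t$ has a density $p_t$ for almost every $t$.

Let $\Phi(t,x)$ be the value at time $1$ of the solution of~\eqref{sde} started from $x$ at time $t$. Under $(\mathcal H)$, its derivative $\nabla\Phi(t,x)$ is given by the linearized equation. The usual Gronwall estimates show that $\Phi$ and $\nabla\Phi$ are continuous in $(t,x)$ with values in $L^2$, and that
\begin{equation}\label{flow}
\|\Phi_k(x)-\Phi(t_k,x)\|_2+\|\nabla\Phi_k(x)-\nabla\Phi(t_k,x)\|_2\longrightarrow0
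\end{equation}
uniformly in $k$ and locally uniformly in $x$. By~\eqref{bilip}, $A=\E[\nabla\Phi^\star\nabla\Phi]$ is a metric. For any metric $B$ we put
\[
\zeta_B(t)=\int_{\R^d}p_t(x)^\alpha\det B(t,x)^{\frac1{d+2}}\,dx.
\]
This function is positive, and it is bounded by H\"older's inequality, since $\sup_t\E|X_t|^3<\infty$.

\subsection{The error analysis}

The first theorem says when finite-state approximation is possible. It does not require $(\mathcal H)$.

\begin{thm}\label{thm:rank}
Let $r$ be the essential supremum of $\rank\sigma(X_t)$ under $dt\otimes\PP$, and suppose $r\ge1$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and $N\ge1$,
\begin{equation}\label{rankbound}
e(n,N)^2\ge\bar e(n,N)^2\ge c\min\big(1,nN^{-2/r}\big).
\end{equation}
As $n\to\infty$, each of $e(n,N)$ and $\bar e(n,N)$ tends to $0$ if and only if $N/n^{r/2}\to\infty$.
\end{thm}

The second one is the main result.

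\begin{thm}\label{thm:main}
Assume $(\mathcal H)$. If $n\to\infty$ and $nN^{-2/d}\to0$, then
\[
\frac{e(n,N)^2}{nN^{-2/d}}\longrightarrow Q:=J_d\int_0^1\zeta_A(t)^{1+\frac2d}dt,
\qquad
\frac{\bar e(n,N)^2}{nN^{-2/d}}\longrightarrow\bar Q:=J_d\Big(\int_0^1\zeta_A(t)\,dt\Big)^{1+\frac2d}.
\]
\end{thm}

The third one concerns the diffusion itself. Let $\mathfrak e(N)$ be the infimum of $\|X_1-F_*(S_n)\|_2$ over all $n\ge1$ and all schemes~\eqref{scheme} with $\max_kN_k\le N$. Let $\sigma_1,\dots,\sigma_q$ be the columns of $\sigma$, and $[\sigma_i,\sigma_l]=\nabla\sigma_l\,\sigma_i-\nabla\sigma_i\,\sigma_l$.

\begin{thm}\label{thm:diff}
Assume $(\mathcal H)$. Suppose that $b$ and $\sigma$ are $C^2$ with bounded second derivatives, and that the functions $\nabla\sigma_l\,\sigma_i$ are Lipschitz. Then
\[
\lim_{N\to\infty}N^{\frac1{2d}}\,\mathfrak e(N)=(4\kappa Q)^{1/4},
\qquad\text{where}\quad
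\kappa=\frac14\sum_{i<l}\int_0^1\E\big|[\sigma_i,\sigma_l](X_t)\big|^2_{A(t,X_t)}dt.
\]
If $\kappa>0$, the limit is attained with $n\sim\sqrt{\kappa/Q}\;N^{1/d}$.
\end{thm}

\begin{rem}
$(a)$ The infima do not change if the maps $F_k$, $F_*$ depend on a random seed independent of $W$, since one may condition on the seed.

\noindent$(b)$ The results concern the number of states for a regular time mesh, and not the cost of computing the grids. When $r<d$ we determine the threshold, but not the exact order of the error above it.
\end{rem}

The proofs rely on a local limit theorem, which is established in the appendix. Its setting is the following. Let $t_*\in(0,1]$ and $k_*=k(t_*)$. Let $\psi:[0,1]\times\R^d\to\R^m$ be continuous, with $\nabla\psi$ bounded and continuous. We assume that {\em either $m=d$, or $\psi(t,\cdot)$ is a linear map independent of $t$}. Put
\[
g(t,x)=(x,\psi(t,x)),\qquad \gamma=\nabla g\,\sigma,\qquad \beta=\nabla\psi\,\sigma,
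\]
and let $O$ be the open subset of $(0,t_*)\times\R^d$ where $\beta$ has rank $m$.

\begin{prop}\label{prop:llt}
Consider a sequence of schemes with $n\to\infty$. For $k\le k_*$, let $\wh V_k=(\wh X_k,\wh Y_k)$ be a function of $S_k$, and let $\wt V_k=(\wt X_k,\wt Y_k)$ be a function of $(S_{k-1},Z_k)$, both with values in $\R^d\times\R^m$. Assume that:
\begin{itemize}
\item[(i)] $\wh V_k=\E[\wt V_k\,|\,S_k]$ for $k\ge1$, and $\sum_{k=1}^{k_*}\|\wt V_k-\wh V_k\|_2^2\to0$;
\item[(ii)] $\max_k\|\wh V_k-g(t_k,X_{t_k})\|_2\to0$;
\item[(iii)] $\wt V_{k+1}=\wh V_k+\sqrt\Delta\,\big(\gamma(t_k,\wh X_k)Z_{k+1}+R_k(Z_{k+1})\big)$, where $R_k$ is a $C^1$ function depending on $S_k$ such that, uniformly in $k<k_*$ and for every $K$,
\[
\big\|\E[R_k(Z_{k+1})|S_k]\big\|_2\le C\sqrt\Delta,\qquad\|R_k(Z_{k+1})\|_2\to0,\qquad\E\sup_{|z|\le K}|\nabla R_k(z)|\to0.
\]
\end{itemize}
Let $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$. Then $f_t=\E[\chi(t,X_t);\psi(t,X_t)\in\cdot\,]$ is absolutely continuous for almost every $t$, and
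\begin{equation}\label{llt}
\int_0^{t_*}\Big\|\E\big[\chi(t,\wh X_{k(t)});\wt Y_{k(t)}\in\cdot\,\big]-f_t\Big\|\,dt\longrightarrow0.
\end{equation}
\end{prop}

When proving an inequality for a lower or upper limit, we may pass to a subsequence along which the integrand in~\eqref{llt} tends to $0$ for almost every $t$. We do so without further mention.

We now attach such vectors to an arbitrary scheme. The $\sigma$-fields
\[
\cG_k=\sigma(S_k,Z_{k+1},\dots,Z_n),\qquad k=0,\dots,n,
\]
{\em decrease} with $k$, by~\eqref{scheme}. Hence $M_k=\E[\bar X_n|\cG_k]$ is a reverse martingale, with $M_0=\bar X_n$ and $M_n=\E[\bar X_n|S_n]$. If $\ve$ is the error of the scheme, then
\begin{equation}\label{pyth}
\ve^2\ge\|M_0-M_n\|_2^2=\sum_{k=1}^n\|M_{k-1}-M_k\|_2^2.
\end{equation}
Let $\wh\lambda_k$ and $\wt\lambda_k$ be the conditional laws of $\bar X_k$ given $S_k$ and given $(S_{k-1},Z_k)$ respectively. Since $Z_{k+1},\dots,Z_n$ are independent of $\cF_k$,
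\begin{equation}\label{bary}
M_k=\int\Phi_k(x)\,\wh\lambda_k(dx),\qquad M_{k-1}=\int\Phi_k(x)\,\wt\lambda_k(dx).
\end{equation}

\begin{lem}\label{lem:any}
Consider a sequence of schemes with $n\to\infty$ and error $\ve\to0$. Let $\psi_k$, $k\le k_*$, be uniformly Lipschitz $C^1$ maps such that $\psi_k-\psi(t_k,\cdot)\to0$ in $C^1$ on compact sets, uniformly in $k$. Suppose that either $\psi_k=\psi$ is linear, or $\E\,\psi_{k+1}(\cE(x,Z))=\psi_k(x)$ for $k<k_*$. Put $g_k(x)=(x,\psi_k(x))$. Then
\[
\wh V_k=\int g_k\,d\wh\lambda_k\qquad\text{and}\qquad\wt V_k=\int g_k\,d\wt\lambda_k
\]
satisfy (i)--(iii), and $\sum_k\|\wt V_k-\wh V_k\|_2^2\le C\ve^2$.
\end{lem}

\begin{proof}[{\bf Proof}]
Here $\wh X_k=\E[\bar X_k|S_k]$. By~\eqref{pyth}, \eqref{bary} and~\eqref{bilip},
\[
\ve^2\ge\|M_0-M_k\|_2^2=\frac12\,\E\iint|\Phi_k(x)-\Phi_k(y)|^2\,\wh\lambda_k(dx)\wh\lambda_k(dy)\ge c\,\|\bar X_k-\wh X_k\|_2^2.
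\]
Consequently, every Lipschitz map $u$ satisfies
\begin{equation}\label{conc}
\big\|u(\bar X_k)-\E[u(\bar X_k)|S_k]\big\|_2\le C[u]_{\rm Lip}\,\ve.
\end{equation}
Thus $v_k:=\|g_k(\bar X_k)-\wh V_k\|_2\le C\ve$. Together with~\eqref{std}, this gives (ii).

In both cases, $\E\,g_{k+1}(\cE(x,Z))=g_k(x)+\Delta u(x)$ for a fixed Lipschitz map $u$, equal to $(b,\psi b)$ or to $(b,0)$. Hence
\[
\E\big[g_{k+1}(\bar X_{k+1})-\wt V_{k+1}\,\big|\,\cF_k\big]=g_k(\bar X_k)-\wh V_k+\Delta\big(u(\bar X_k)-\E[u(\bar X_k)|S_k]\big).
\]
By~\eqref{conc} it follows that $\|g_{k+1}(\bar X_{k+1})-\wt V_{k+1}\|_2^2\ge v_k^2-C\Delta\ve^2$. As $S_{k+1}$ is a function of $(S_k,Z_{k+1})$, we have $\wh V_{k+1}=\E[\wt V_{k+1}|S_{k+1}]$ and
\[
\|\wt V_{k+1}-\wh V_{k+1}\|_2^2=v_{k+1}^2-\|g_{k+1}(\bar X_{k+1})-\wt V_{k+1}\|_2^2\le v_{k+1}^2-v_k^2+C\Delta\ve^2.
\]
Summing over $k$ gives the last assertion, and (i).

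Finally $\wt V_{k+1}=\int g_{k+1}(\cE(x,Z_{k+1}))\,\wh\lambda_k(dx)$. This defines $R_k$, and we find
\[
\E[R_k(Z_{k+1})|S_k]=\sqrt\Delta\,\E[u(\bar X_k)|S_k],
\]
\[
\nabla R_k(z)=\E\Big[\nabla g_{k+1}\big(\cE(\bar X_k,z)\big)\,\Delta^{-1/2}\nabla_z\cE(\bar X_k,z)-\gamma(t_k,\wh X_k)\,\Big|\,S_k\Big].
\]
The expression in brackets is bounded by $C(1+|z|)(1+|\bar X_k|+|\wh X_k|)$. Its supremum over $|z|\le K$ tends to $0$ in probability, uniformly in $k$, because $\bar X_k-\wh X_k\to0$. Since the moments of $\bar X_k$ are bounded, both $\sup_{|z|\le K}|\nabla R_k(z)|$ and $\nabla R_k(Z_{k+1})$ tend to $0$ in $L^2$. The Gaussian Poincar\'e inequality, applied given $S_k$, yields $\|R_k(Z_{k+1})\|_2\to0$.
\end{proof}

The sum over the dates is handled as follows. Suppose that $N\to\infty$ and $\sum_kN_k\le nN$. Put $L(t)=N_{k(t)}+\lceil\sqrt N\rceil$, so that $L(t)\to\infty$ and $\int_0^1L\le(1+o(1))N$. Suppose that some numbers $D_k\ge0$ satisfy
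\begin{equation}\label{pointw}
\liminf L(t)^{2/m}D_{k(t)}\ge J_m\,z(t)^{1+2/m}\quad\text{for almost every }t.
\end{equation}
H\"older's inequality gives $\int(L^{2/m}D_{k(\cdot)})^{\frac m{m+2}}\le(\int D_{k(\cdot)})^{\frac m{m+2}}(\int L)^{\frac2{m+2}}$. By Fatou's lemma we obtain the first of the bounds
\begin{equation}\label{sum}
\liminf\frac{\sum_kD_k}{nN^{-2/m}}\ge
\begin{cases}
J_m\big(\int_0^1z\big)^{1+2/m}&\text{in all cases},\\[2pt]
J_m\int_0^1z^{1+2/m}&\text{if }\max_kN_k\le N.
\end{cases}
\end{equation}
The second one follows from Fatou's lemma and $L(t)\le(1+o(1))N$.

\begin{proof}[{\bf Proof} (of Theorem~\ref{thm:rank})]
{\sc Step 1} (lower bound). If~\eqref{rankbound} fails, there is a sequence of schemes with $n\to\infty$, $\sum_kN_k\le nN$ and $\ve^2=o(\min(1,nN^{-2/r}))$. This remains true if $N$ is replaced by $\max(N,\lceil n^{r/2}\rceil)$, so we may assume $N\to\infty$.

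Take $t_*=1$. By the definition of $r$, there are a coordinate projection $\psi:\R^d\to\R^r$ and a cutoff $\chi\in C_c^\infty(O)$, $0\le\chi\le1$, with $\int_0^1\E\chi(t,X_t)\,dt>0$. Apply Lemma~\ref{lem:any}, Proposition~\ref{prop:llt} and Lemma~\ref{lem:low} in turn. They show that $D_k=\|\wt Y_k-\wh Y_k\|_2^2$ satisfies~\eqref{pointw} with $m=r$ and $z(t)=\int f_t^{r/(r+2)}$. Since $\int_0^1z>0$, \eqref{sum} gives $C\ve^2\ge\sum_kD_k\ge c\,nN^{-2/r}$ eventually. This is a contradiction.

\smallskip
\noindent{\sc Step 2} (construction). It remains to show that any accuracy can be reached, for $n$ large, with $O(n^{r/2})$ states.

We first describe a counter for a sum of at most $n$ independent ${\cal N}(0;\Delta)$ variables. Fix an integer $K$ and round each term to the nearest multiple of $\sqrt\Delta/K$. Store the partial sum as long as it stays in $[-K,K]$. Otherwise, enter an absorbing state with output $0$. This takes at most $2K^2\sqrt n+2$ states. The rounding errors are independent and centered, so their sum has $L^2$ norm at most $1/K$. By Kolmogorov's inequality, absorption has probability at most $4/K^2$. Hence the $L^2$ error of the counter tends to $0$ as $K\to\infty$, uniformly in $n$.

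Fix $j\le n$ and cut $[0,1]$ at the times $s_i=\lfloor in/j\rfloor/n$, $i=0,\dots,j$. For $x\in\R^d$, choose a $q\times r$ matrix $P(x)$ with orthonormal columns such that $\sigma'(x)=\sigma(x)P(x)P(x)^\star$ is a best approximation of $\sigma(x)$ of rank at most $r$. Since $\sigma(X_t)$ is a competitor,
\begin{equation}\label{lowrank}
|\sigma'(x)-\sigma(X_t)|\le2[\sigma]_{\rm Lip}|x-X_t|\quad\text{for all }x,\quad dt\otimes\PP\text{-a.e.}
\end{equation}
During $[s_i,s_{i+1}]$ the scheme stores a point $y_i$, with $y_0=x_0$. It also runs $r$ counters, which produce an approximation $G_i$ of $P(y_i)^\star(W_{s_{i+1}}-W_{s_i})$. At time $s_{i+1}$ it computes
\[
y_i+(s_{i+1}-s_i)b(y_i)+\sigma(y_i)P(y_i)G_i,
\]
projects this point on $[-K,K]^d$, rounds it to $K^{-1}\mathbb Z^d$, calls the result $y_{i+1}$ and resets the counters. The number of states is at most $C_Kn^{r/2}$.

Put $u_i=\|y_i-X_{s_i}\|_2$. It\^o's isometry and~\eqref{lowrank} give, as in the usual analysis of the Euler scheme,
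\[
u_{i+1}\le\big((1+C/j)u_i^2+C/j^2\big)^{1/2}+\eta_K(1+u_i).
\]
Here $\eta_K$ accounts for the counters, the projection and the rounding, and tends to $0$ as $K\to\infty$, uniformly in $n$. For $K$ large in terms of $j$, we get $\|y_j-X_1\|_2\le C/\sqrt j$. By~\eqref{std} the same bound holds for $\|y_j-\bar X_n\|_2$.
\end{proof}

\begin{proof}[{\bf Proof} (of the lower bounds in Theorem~\ref{thm:main})]
Since $\rho\to0$, it suffices to consider schemes whose error tends to $0$. We will detect the terms of~\eqref{pyth} by projecting them on tangent spaces of the map $x\mapsto\Phi_k(x)\in L^2$.

Fix $\eta>0$ and a compact subset of $O_0=(0,1)\times\{\rank\sigma=d\}$. Consider the open boxes $I_i\times\cC_i$ of a regular grid of mesh $\delta$ which lie in this compact set. Choose smooth functions $0\le\chi_i\le1$ compactly supported in them, and put $\chi=\sum_i\chi_i$.

Consider one box. Let $t_*$ be the right endpoint of $I_i$ and $x_*$ the center of $\cC_i$. Define
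\[
\Xi_n=\nabla\Phi_{k_*}(x_*)\,\big(\E[\nabla\Phi_{k_*}(x_*)^\star\nabla\Phi_{k_*}(x_*)]\big)^{-1/2},\qquad
\psi_k(x)=\E[\Xi_n^\star\Phi_k(x)],\quad k\le k_*.
\]
For $k\le k_*$ the pair $(\Xi_n,\Phi_k)$ is independent of $\cF_k$, so that $\E\,\psi_k(\cE(x,Z))=\psi_{k-1}(x)$. By~\eqref{bilip} and~\eqref{flow}, Lemma~\ref{lem:any} applies with
\[
\psi(t,x)=A(t_*,x_*)^{-1/2}\,\E[\nabla\Phi(t_*,x_*)^\star\Phi(t,x)].
\]
Call $\wh Y_k^i,\wt Y_k^i$ the resulting vectors, and note that $\wh X_k$ does not depend on $i$. By~\eqref{bary},
\[
\wt Y_k^i-\wh Y_k^i=\E\big[\Xi_n^\star(M_{k-1}-M_k)\,\big|\,\cF_k\big].
\]
Since $\E[\Xi_n^\star\Xi_n|\cF_k]=I$, Bessel's inequality gives $|\wt Y_k^i-\wh Y_k^i|^2\le\E[|M_{k-1}-M_k|^2\,|\,\cF_k]$. At a given time $t$, the cubes $\cC_i$ with $t\in I_i$ are disjoint. Therefore, for $k=k(t)$,
\begin{equation}\label{local}
D_k:=\|M_{k-1}-M_k\|_2^2\ge\sum_{i:\,t\in I_i}\E\big[\chi_i(t,\wh X_k)\,|\wt Y_k^i-\wh Y_k^i|^2\big].
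\end{equation}

We have $\nabla\psi(t_*,x_*)=A(t_*,x_*)^{1/2}$, and $\nabla\Phi$ is uniformly continuous in $L^2$ on compact sets. So, for $\delta$ small and for every box, $\psi(t,\cdot)$ is a diffeomorphism of $\cC_i$ onto its image when $t\in I_i$, and
\[
|\det\nabla\psi|^{\frac2{d+2}}\ge(1-\eta)(\det A)^{\frac1{d+2}}\quad\text{on }I_i\times\cC_i.
\]
Proposition~\ref{prop:llt} applies to $\chi_i$. By a change of variables, the limit density $f_t^i$ satisfies
\[
\int(f_t^i)^\alpha=\int(\chi_ip_t)^\alpha\,|\det\nabla\psi|^{\frac2{d+2}}\,dx.
\]
Now apply Lemma~\ref{lem:low} to~\eqref{local}, with $\Omega_i=\{\wh X_k\in\cC_i\}$. We obtain~\eqref{pointw} with $m=d$ and
\[
z(t)=(1-\eta)\int(\chi p_t)^\alpha(\det A)^{\frac1{d+2}}\,dx.
\]
By~\eqref{pyth}, $\liminf\ve^2/\rho$ is at least the right-hand side of~\eqref{sum}. Let $\eta\to0$, and choose the compact sets, meshes and cutoffs so that $\chi\to1$ almost everywhere on $O_0$. By $(\mathcal H)$, the measure $p_t(x)\,dt\,dx$ is carried by $O_0$. Dominated convergence gives the lower bounds $\bar Q$ and $Q$.
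\end{proof}

\section{Construction of asymptotically optimal quantizers}\label{sec:constr}

\subsection{Recursive quantization in a metric}

Let $B$ be a metric, let $\theta:[0,1]\to(0,\infty)$ be continuous, and set $N_k=\lfloor\theta(t_k)N\rfloor$. Starting from $\wh X_0=x_0$, define
\begin{equation}\label{greedy}
\wt X_k=\cE(\wh X_{k-1},Z_k),\qquad S_k=\pi_k(\wt X_k),\qquad\wh X_k=\E[\wt X_k\,|\,S_k].
\end{equation}
Here $\pi_k$ is any map with at most $N_k$ values whose distortion exceeds $D_{N_k}(\wt X_k,B,t_k)$ by at most $\Delta N^{-2/d}$. This is a scheme, with output $\wh X_n$. Optimal Euclidean quantizers are stationary, so the algorithm~\eqref{rmq} is a particular case, with $B=I$ and $\wh X_k=S_k$.

For a bounded continuous field $G(t,x)$ of symmetric matrices, put
\[
\cL_{B,\theta}(G)=\frac{J_d}d\int_0^1\Big(\frac{\zeta_B(t)}{\theta(t)}\Big)^{2/d}\int_{\R^d}\Tr(B^{-1}G)\,p_t^\alpha\,(\det B)^{\frac1{d+2}}\,dx\,dt.
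\]

\begin{thm}\label{thm:greedy}
Assume $(\mathcal H)$, and let $n\to\infty$ and $\rho\to0$.

\noindent$(a)$ The scheme~\eqref{greedy} satisfies $\rho^{-1}\|\bar X_n-\wh X_n\|_2^2\to\cL_{B,\theta}(A)$.

\noindent$(b)$ Suppose that $b,\sigma,h$ and $f:\R^d\to\R$ are $C^2$ with bounded first and second derivatives, and let $u(t,x)=\E f(\Phi(t,x))$. Then $\rho^{-1}\big(\E f(\bar X_n)-\E f(\wh X_n)\big)\to\frac12\cL_{B,\theta}(D^2u)$.
\end{thm}

We isolate a perturbation estimate that will be used three times.

\begin{lem}\label{lem:gron}
Let $(x_k)$, $(y_k)$ be adapted sequences, and let $\omega_k$ be the oscillation of $(\nabla b,\nabla\sigma,\nabla h)$ on the segment $[x_k,y_k]$. Let each of $\Lambda_{k+1}$, $\Lambda'_{k+1}$ be either the value of $\nabla_x\cE(\cdot,Z_{k+1})$ at an endpoint of this segment, or its mean over the segment. Suppose that two adapted square integrable sequences with the same initial value satisfy
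\[
U_k=\Lambda_kU_{k-1}+\xi_k+T_k,\qquad U'_k=\Lambda'_kU'_{k-1}+\xi_k.
\]
Then $\max_k\|U_k-U'_k\|_2\le C\tau$, where
\[
\tau=\max_k\Big(\|\omega_kU'_k\|_2+\Delta^{-1/2}\|T_k\|_2+\Delta^{-1}\big\|\E[T_k|\cF_{k-1}]\big\|_2\Big).
\]
Moreover $\omega_k\le C$. If the $x_k$ are bounded in $L^2$ and $\max_k\|x_k-y_k\|_2\to0$, then $\max_k\|\omega_k\|_4\to0$.
\end{lem}

\begin{proof}[{\bf Proof}]
Put $u_k=\|U_k-U'_k\|_2$. The $k$-th increment of $U-U'$ is
\[
(\Lambda_k-I)(U_{k-1}-U'_{k-1})+(\Lambda_k-\Lambda'_k)U'_{k-1}+T_k.
\]
By~\eqref{step}, its $L^2$ norm is at most $C\sqrt\Delta(u_{k-1}+\tau)$, and that of its conditional mean given $\cF_{k-1}$ is at most $C\Delta(u_{k-1}+\tau)$. Hence $u_k^2\le(1+C\Delta)u_{k-1}^2+C\Delta\tau^2$, which gives the bound. The last assertions hold because the gradients are bounded and continuous.
\end{proof}

\begin{proof}[{\bf Proof} (of Theorem~\ref{thm:greedy})]
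Put $\xi_k=\wt X_k-\wh X_k$ and $U_k=\bar X_k-\wh X_k$.

\smallskip
\noindent{\sc Step 1} (convergence in total variation). As in~\cite{PS15}, Jensen's inequality and~\eqref{std} show that the $\wt X_k$ and $\wh X_k$ are bounded in $L^4$. By Pierce's lemma,
\begin{equation}\label{apriori}
\|\xi_k\|_2\le\|\wt X_k-S_k\|_2\le CN^{-1/d}.
\end{equation}
Let $\Lambda'_k=\nabla_x\cE(\wh X_{k-1},Z_k)$ and $\Pi_{k,l}=\Lambda'_l\cdots\Lambda'_{k+1}$, with $\Pi_{l,l}=I$. Define
\[
U'_l=\sum_{k=1}^l\Pi_{k,l}\,\xi_k.
\]
The matrix $\Pi_{k,l}$ is $\cG_k$-measurable, and $\E[|\Pi_{k,l}|^4\,|\,\cF_k]\le C$ by~\eqref{std}. The vector $\xi_k$ is $\cG_{k-1}$-measurable, and $\E[\xi_k|\cG_k]=\E[\xi_k|S_k]=0$. So $U'_l$ is a sum of reverse martingale differences, and $\|U'_l\|_2^2\le C\rho$.

On the other hand $U_k=\Lambda_kU_{k-1}+\xi_k$, where $\Lambda_k$ is the mean of $\nabla_x\cE(\cdot,Z_k)$ over $[\bar X_{k-1},\wh X_{k-1}]$. By Lemma~\ref{lem:gron},
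\begin{equation}\label{lin}
\max_k\|U_k-U'_k\|_2\le C\max_k\|\omega_kU'_k\|_2.
\end{equation}
In particular $\max_k\|U_k\|_2\le C\sqrt\rho\to0$, and hence $\max_k\|\omega_k\|_4\to0$.

The assumptions of Proposition~\ref{prop:llt} now hold with $t_*=1$, $\psi(t,x)=x$, $\wh Y_k=\wh X_k$ and $\wt Y_k=\wt X_k$; condition (iii) is read off from~\eqref{step}. Letting $\chi$ increase to ${\bf 1}_O$ and using $(\mathcal H)$, we get
\begin{equation}\label{tv}
\int_0^1\big\|\PP_{\wt X_{k(t)}}-p_t\big\|\,dt\longrightarrow0.
\end{equation}

\noindent{\sc Step 2} (local covariance of the errors). Put
\[
\ell(G)=\frac1\rho\sum_{k=1}^n\E\big[\xi_k^\star G(t_k,S_k)\xi_k\big],\qquad
\mathcal Z(B)=J_d\int_0^1\theta^{-2/d}\zeta_B^{1+2/d}\,dt=\cL_{B,\theta}(B).
\]
Given $S_k$, the conditional mean minimizes the expected squared distance in any Euclidean norm. So the $k$-th expectation in $\ell(B)$ is at most the distortion of $\pi_k$. Lemma~\ref{lem:up}, \eqref{tv} and the domination~\eqref{apriori} give $\limsup\ell(B)\le\mathcal Z(B)$.

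Conversely, let $B'$ be any metric, and let $E_k$ be events with $\max_k\PP(E_k)\to0$. We claim that
\begin{equation}\label{lowB}
\liminf\frac1\rho\sum_k\E\big[|\xi_k|^2_{B'(t_k,S_k)}{\bf 1}_{E_k^c}\big]\ge\mathcal Z(B').
\end{equation}
Fix a time $t$ at which the integrand of~\eqref{tv} tends to $0$, and let $k=k(t)$. Take finitely many disjoint closed cubes $\cC_i$ and matrices $0<B_i<B'(t,\cdot)$ on $\cC_i$. Apply Lemma~\ref{lem:low} with
\[
\Omega_i=\{S_k\in\cC_i\},\qquad w_i={\bf 1}_{\Omega_i\setminus E_k},\qquad Y_i=B_i^{1/2}\wt X_k,\qquad\wh Y_i=B_i^{1/2}\wh X_k.
\]
Since $S_k-\wt X_k\to0$ in probability, the limit $f_i$ is the image of $p_t{\bf 1}_{\cC_i}$ by $B_i^{1/2}$. Thus $\sum_i\int f_i^\alpha=\sum_i(\det B_i)^{1/(d+2)}\int_{\cC_i}p_t^\alpha$, which can be made arbitrarily close to $\zeta_{B'}(t)$. Fatou's lemma yields~\eqref{lowB}.

Taking $B'=B$, we find that $\ell(B)\to\mathcal Z(B)$ and that the events $E_k$ contribute nothing to this limit. It follows that
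\begin{equation}\label{ui}
\frac1\rho\sum_k\E\big[w_k|\xi_k|^2\big]\to0\qquad\text{whenever }0\le w_k\le C\text{ and }\max_k\E w_k\to0.
\end{equation}
Next we vary the metric, as is done for lattice quantizers in~\cite{ZF}. Taking $B'=B+sG$ with $|s|$ small, we get $\liminf s\,\ell(G)\ge\mathcal Z(B+sG)-\mathcal Z(B)$. The right-hand side is $s\cL_{B,\theta}(G)+o(s)$. Letting $s\to0$ from both sides, we conclude that
\begin{equation}\label{white}
\ell(G)\longrightarrow\cL_{B,\theta}(G).
\end{equation}

\noindent{\sc Step 3} (strong error). Let $K\to\infty$ so slowly that $K\max_k\|\omega_k\|_4\to0$. Split $\xi_k$ according to whether $|\xi_k|\le KN^{-1/d}$ or not, and center both parts given $S_k$. This writes $U'_l=U^\flat_l+U^\sharp_l$, where each term is a sum of reverse martingale differences. Burkholder's inequality gives $\|U^\flat_l\|_4\le CK\sqrt\rho$. By~\eqref{apriori} and~\eqref{ui}, $\max_l\|U^\sharp_l\|_2=o(\sqrt\rho)$. Therefore
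\[
\|\omega_lU'_l\|_2\le\|\omega_l\|_4\|U^\flat_l\|_4+C\|U^\sharp_l\|_2=o(\sqrt\rho)
\]
uniformly in $l$, and~\eqref{lin} gives $\|U_n-U'_n\|_2=o(\sqrt\rho)$.

By orthogonality, $\|U'_n\|_2^2=\sum_k\E[\xi_k^\star\wh A_k\xi_k]$, where $\wh A_k=\E[\Pi_{k,n}^\star\Pi_{k,n}|\cF_k]$ is bounded. Consider the recursion $\cE$ restarted from $\wh X_k$ at step $k$. By~\eqref{std} it stays within $C\sqrt\rho$ of $\bar X$ in $L^2$, hence also of $\wh X$. Lemma~\ref{lem:gron}, applied to the Jacobians along these two trajectories, shows that $\max_k\|\Pi_{k,n}-\nabla\Phi_k(\wh X_k)\|_2\to0$. With~\eqref{flow} and~\eqref{apriori} we get $\max_k\E|\wh A_k-A(t_k,S_k)|\to0$. By~\eqref{ui}, $\rho^{-1}\|U'_n\|_2^2=\ell(A)+o(1)$, and $(a)$ follows from~\eqref{white}.

\smallskip
\noindent{\sc Step 4} (weak error). Let $u_k(x)=\E f(\Phi_k(x))$. Under the assumptions of $(b)$, \eqref{flow} extends to second derivatives. So the Hessians $D^2u_k$ are uniformly bounded, $D^2u$ is bounded and continuous, and $D^2u_k-D^2u(t_k,\cdot)\to0$ locally uniformly, uniformly in $k$. As in~\cite{PS18},
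\[
\E f(\bar X_n)-\E f(\wh X_n)=\sum_{k=1}^n\E\big[u_k(\wt X_k)-u_k(\wh X_k)\big].
\]
Expand each term at $\wh X_k$. The first order terms are centered. By~\eqref{ui}, the second order terms add up to $\frac\rho2\,\ell(D^2u)+o(\rho)$, and we conclude by~\eqref{white}.
\end{proof}

\begin{proof}[{\bf Proof} (of the upper bounds in Theorem~\ref{thm:main})]
Take $B=A$ in Theorem~\ref{thm:greedy}$(a)$. The limit is $J_d\int_0^1\theta^{-2/d}\zeta_A^{1+2/d}$, which equals $Q$ when $\theta=1$. If $\int_0^1\theta<1$, then $\sum_kN_k\le nN$ for $n$ large. Given $\eta>0$, approximate $(\zeta_A+\eta)/(\int\zeta_A+2\eta)$ almost everywhere by continuous functions $\theta$ bounded away from $0$ and $\infty$. Then let $\eta\to0$. This gives the upper bound $\bar Q$.
\end{proof}

\subsection{Choosing the number of time steps}

The first step below computes the error due to the L\'evy areas, which a scheme does not see. This obstruction was found by Clark and Cameron~\cite{CC}, and exact constants go back to M\"uller-Gronbach~\cite{MG}. We include a short argument under our assumptions.

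\begin{proof}[{\bf Proof} (of Theorem~\ref{thm:diff})]
Take $h_{il}=\frac12\nabla\sigma_l\,\sigma_i$ in~\eqref{step}. Then $(\mathcal H)$ holds, and $Q$ does not depend on $h$. Recall that $\cG_0=\sigma(Z_1,\dots,Z_n)$.

\smallskip
\noindent{\sc Step 1}. The It\^o--Taylor expansion (see~\cite{KP}) reads
\[
X_{t_k}=\cE(X_{t_{k-1}},Z_k)+\xi_k+T_k,\qquad\xi_k=\sum_{i<l}[\sigma_i,\sigma_l](X_{t_{k-1}})\,\mathcal A_k^{il},
\]
with $\|T_k\|_2\le C\Delta^{3/2}$ and $\|\E[T_k|\cF_{k-1}]\|_2\le C\Delta^2$. The L\'evy areas
\[
\mathcal A_k^{il}=\frac12\int_{t_{k-1}}^{t_k}\big((W^i_s-W^i_{t_{k-1}})\,dW^l_s-(W^l_s-W^l_{t_{k-1}})\,dW^i_s\big),\qquad i<l,
\]
are uncorrelated and have variance $\Delta^2/4$. They are centered given $\cF_{k-1}\vee\cG_0$, because reversing time within the step preserves the increment and changes their sign.

Put $U'_j=\sum_{k\le j}\Pi_{k,j}\xi_k$, where the products $\Pi_{k,j}$ are now taken along $\bar X$ and are thus $\cG_0$-measurable. The terms are martingale differences for the filtration $\cF_k\vee\cG_0$. Hence $\E[U'_n|\cG_0]=0$ and $\|U'_j\|_4\le C\sqrt\Delta$. Moreover, by~\eqref{flow} and~\eqref{std},
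\[
\|U'_n\|_2^2=\sum_k\E|\nabla\Phi_k(\bar X_k)\xi_k|^2=\sum_k\E|\xi_k|^2_{A(t_{k-1},X_{t_{k-1}})}+o(\Delta)=\kappa\Delta+o(\Delta).
\]
Lemma~\ref{lem:gron}, with $x_k=X_{t_k}$ and $y_k=\bar X_k$, gives $\|X_1-\bar X_n-U'_n\|_2=o(\sqrt\Delta)$. Consequently
\[
\big\|\E[X_1|\cG_0]-\bar X_n\big\|_2=o(n^{-1/2}),\qquad v_n:=\big\|X_1-\E[X_1|\cG_0]\big\|_2^2=\frac{\kappa+o(1)}n.
\]

\noindent{\sc Step 2}. The output of a scheme is $\cG_0$-measurable. So the infimum of $\|X_1-F_*(S_n)\|_2^2$ over the schemes with $n$ steps and $N$ states is
\begin{equation}\label{total}
v_n+\big(e(n,N)+o(n^{-1/2})\big)^2,
\end{equation}
where the remainder is uniform in $N$. If $n/N^{1/d}\to s\in(0,\infty)$, then by Theorem~\ref{thm:main} this quantity is $(\kappa/s+Qs+o(1))N^{-1/d}$. Optimizing in $s$ gives $\limsup N^{1/d}\mathfrak e(N)^2\le2\sqrt{\kappa Q}$, which settles the case $\kappa=0$.

Let $\kappa>0$, and let $n=n(N)$ be such that~\eqref{total} is $O(N^{-1/d})$. Since $v_n\ge v_{jn}$ for every integer $j\ge1$, all the $v_n$ are positive. Hence $v_n\ge c/n$ and $n\ge cN^{1/d}$. Then $e(n,N)^2\le CN^{-1/d}$, and~\eqref{rankbound} forces $n\le CN^{1/d}$. Along subsequences we are thus in the previous situation, and $\kappa/s+Qs\ge2\sqrt{\kappa Q}$, with equality at $s=\sqrt{\kappa/Q}$.
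\end{proof}

\medskip
\noindent{\sc Practitioner's corner}. $(a)$ {\em Optimal dispatching}. The constant $\bar Q$ is approached by profiles $\theta$ that approach $\zeta_A/\int_0^1\zeta_A$. The sizes $N_k$ should therefore be taken proportional to $\zeta_A(t_k)$. This rule minimizes the leading term of the error itself, whereas the rule of~\cite{PS15} minimizes an upper bound.

\smallskip
\noindent$(b)$ {\em When is the Euclidean algorithm optimal?} For equal sizes, the constant of~\eqref{rmq} is $\cL_{I,1}(A)$. H\"older's inequality and the inequality between the arithmetic and geometric means give
\[
\zeta_A^{1+2/d}\le\zeta_I^{2/d}\int(\det A)^{1/d}\,p_t^\alpha\,dx\le\zeta_I^{2/d}\int\frac{\Tr A}d\,p_t^\alpha\,dx.
\]
By the equality cases, \eqref{rmq} is asymptotically optimal among all schemes with $N$ states if and only if, for almost every $t$, the matrix $A(t,X_t)$ is almost surely a deterministic multiple of the identity.

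\smallskip
\noindent$(c)$ {\em Extrapolation}. Theorem~\ref{thm:greedy}$(b)$ shows that a Richardson--Romberg extrapolation in $N^{-2/d}$ removes the leading term of the quantization bias for smooth payoffs, in every dimension.

\section{Examples}\label{sec:ex}

\subsection{Brownian motion}

For a scalar Brownian motion, $A=1$ and $J_1\zeta_A(t)^3=\frac{\sqrt3\,\pi}2\,t$. As $n\to\infty$, the sum of $n$ Gaussian increments can be approximated in one pass if and only if $N/\sqrt n\to\infty$, and then
\[
e(n,N)^2\sim\frac{\sqrt3\,\pi}4\,\frac n{N^2},\qquad\bar e(n,N)^2\sim\frac{27\sqrt3\,\pi}{128}\,\frac n{N^2}.
\]
No machine with $N$ states does asymptotically better than~\eqref{rmq}. The optimal profile for the sizes is $\theta(t)=\frac43t^{1/3}$.

\subsection{Local volatility and linear models}

Assumption $(\mathcal H)$ holds for the Black--Scholes model $dX_t=\mu X_tdt+\nu X_tdW_t$ with $x_0,\nu>0$. Here $A(t,x)=e^{(2\mu+\nu^2)(1-t)}$, so~\eqref{rmq} is again asymptotically optimal. It also holds for the pseudo-CEV model of~\cite{PS15}, with $\sigma(x)=\vartheta|x|^{1+\delta}/\sqrt{1+x^2}$, $0<\delta<1$ and $x_0,\vartheta>0$, whose solution stays positive. In such a model the optimal scheme weights the distortion by $\E[\partial_x\Phi(t,x)^2]$.

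The gain due to the metric can be arbitrarily large. Take $d=2$, $\sigma=I$ and $b(x)=(\lambda x_1,-\lambda x_2)$. Then $\det A=1$, $\frac12\Tr A=\cosh(2\lambda(1-t))$, and $\zeta_I(t)^2$ is proportional to $\sinh(\lambda t)$. Hence
\[
\frac{\cL_{I,1}(A)}Q=\frac{\int_0^1\cosh(2\lambda(1-t))\sinh(\lambda t)\,dt}{\int_0^1\sinh(\lambda t)\,dt}\longrightarrow\infty\qquad\text{as }\lambda\to\infty.
\]

Finally, the system $dX^1=dW^1$, $dX^2=X^1dW^2$ of~\cite{CC} satisfies the assumptions of Theorem~\ref{thm:diff}, with $\kappa=1/4$. Its best recursive quantization has error $\mathfrak e(N)\sim(Q/N)^{1/4}$, while a static quantization of the same random vector has error of order $N^{-1/2}$.

\appendix
\section*{Appendix}

We use the weak type $(1,1)$ estimate of the parabolic Calder\'on--Zygmund theory (see~\cite{FR}, or \cite[Chapter~I, \S5]{St} with the parabolic distance). Let $a$ be a positive definite $m\times m$ matrix. If $u$ is smooth on $\R^{1+m}$ and integrable together with all its derivatives, then
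\begin{equation}\label{cz}
\Leb\{|D^2u|>\lambda\}\le\frac{C_a}\lambda\,\Big\|\partial_tu-\frac12\,a:D^2u\Big\|_{L^1},\qquad\lambda>0.
\end{equation}
Here and below, $C_a$ depends only on $m$ and on bounds for $a$ and $a^{-1}$. We write $\mu^{\rm ac}$ for the density of the absolutely continuous part of a measure $\mu$. The proof of Proposition~\ref{prop:llt} is based on the following consequence of~\eqref{cz}.

\begin{lemA}
Consider a sequence of finite positive measures $\mu$ on $\R^{1+m}$ converging narrowly to $f\in L^1$. Suppose that there are constants $K,\tau$ such that, for all terms of the sequence and all $\varphi\in C_c^\infty(\R^{1+m})$,
\[
\Big|\int\Big(\partial_t\varphi+\frac12\,a:D^2\varphi\Big)d\mu\Big|\le K\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\big)+\tau\|D^2\varphi\|_\infty.
\]
Then $\limsup\Leb\{|\mu^{\rm ac}-f|>\lambda\}\le C_a\tau/\lambda$ for every $\lambda>0$, whatever the value of $K$.
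\end{lemA}

\begin{proof}[{\bf Proof}]
By the theorems of Hahn--Banach and Riesz,
\[
\Big(1+\partial_t-\frac12\,a:D^2\Big)\mu=F+\sum_i\partial_iH_i+\sum_{i,l}\partial_i\partial_lG_{il},
\]
where $F$, $H_i$, $G_{il}$ are finite measures, $\|G_{il}\|\le\tau$, and $\|F\|+\sum_i\|H_i\|\le K'$ along the sequence. The operator on the left has the fundamental solution $\Gamma$ which vanishes for $t\le0$ and equals $e^{-t}$ times the density of ${\cal N}(0;ta)$ for $t>0$. Both $\Gamma$ and $\nabla\Gamma$ are integrable.

Let $(\phi_s)_{s>0}$ be standard mollifiers on $\R^{1+m}$, and let $\phi=\phi_{s'}-\phi_s$. Taking Fourier transforms, we see that
\[
\phi*\mu=(\phi*\Gamma)*F+\sum_i(\phi*\partial_i\Gamma)*H_i+\sum_{i,l}\partial_i\partial_lu_{il},\qquad u_{il}=\Gamma*\phi*G_{il}.
\]
The function $(\partial_t-\frac12a:D^2)u_{il}=\phi*G_{il}-u_{il}$ has $L^1$ norm at most $4\tau$. We apply~\eqref{cz} to the last sum and Markov's inequality to the other terms. As $s'\to0$, $\phi_{s'}*\mu\to\mu^{\rm ac}$ almost everywhere. By Fatou's lemma,
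\[
\Leb\{|\mu^{\rm ac}-\phi_s*\mu|>\lambda/2\}\le\frac{C_a}\lambda\Big(\tau+K'\|\Gamma-\phi_s*\Gamma\|_{L^1}+K'\|\nabla\Gamma-\phi_s*\nabla\Gamma\|_{L^1}\Big).
\]
For fixed $s$, $\phi_s*\mu\to\phi_s*f$ pointwise and the masses converge, so the convergence holds in $L^1$. It remains to let $s\to0$. Then $\phi_s*f\to f$ in $L^1$, and the two terms containing $K'$ vanish.
\end{proof}

\begin{proof}[{\bf Proof} (of Proposition~\ref{prop:llt})]
If $\psi$ is linear, we apply (K) to $\psi(X)$. If $m=d$, we apply it to $X$, and note that $\sigma$ has rank $d$ and $\nabla\psi$ is invertible on $O$. In both cases the measure $f=f_t(dy)\,dt$ has a density. The convergence is proved in three steps.

\smallskip
\noindent{\sc Step 1} (an approximate Fokker--Planck equation). Put $\gamma_k=\gamma(t_k,\wh X_k)$ and interpolate by
\[
V_t=(V^x_t,V^y_t)=\wh V_k+\gamma_k(W_t-W_{t_k}),\qquad t_k\le t<t_{k+1},\quad k<k_*.
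\]
By (ii), $V_t-g(t,X_t)\to0$ in $L^2$ uniformly in $t$, and the $\gamma_k$ are bounded in $L^2$. Let $\Psi\in C_c^\infty((0,t_*)\times\R^{d+m})$. It\^o's formula gives
\[
\E\int_0^{t_*}\Big(\partial_t\Psi+\frac12\gamma_{\lfloor nt\rfloor}\gamma_{\lfloor nt\rfloor}^\star:D^2\Psi\Big)(t,V_t)\,dt=\sum_{k=1}^{k_*}\E\big[\Psi(t_k,V_{t_k-})-\Psi(t_k,\wh V_k)\big].
\]
We insert $\Psi(t_k,\wt V_k)$ in each term. By (i), the first order term of the Taylor expansion at $\wh V_k$ is centered, so that
\[
\big|\E[\Psi(t_k,\wt V_k)-\Psi(t_k,\wh V_k)]\big|\le\|D^2\Psi\|_\infty\|\wt V_k-\wh V_k\|_2^2.
\]
By (iii), $\wt V_k-V_{t_k-}=\sqrt\Delta\,R$ with $R=R_{k-1}(Z_k)$. The segment $[V_{t_k-},\wt V_k]$ lies within $\sqrt\Delta(|\gamma_{k-1}Z_k|+|R|)$ of $\wh V_{k-1}$. Comparing $\nabla\Psi$ on this segment with its value at $\wh V_{k-1}$, we get
\[
\big|\E[\Psi(t_k,\wt V_k)-\Psi(t_k,V_{t_k-})]\big|\le C\Delta\|\nabla\Psi\|_\infty+\Delta\|D^2\Psi\|_\infty\,\E\big[|R|(|\gamma_{k-1}Z_k|+|R|)\big].
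\]
Summing over $k$, we obtain
\begin{equation}\label{fp}
\Big|\E\int_0^{t_*}\Big(\partial_t\Psi+\frac12\gamma_{\lfloor nt\rfloor}\gamma_{\lfloor nt\rfloor}^\star:D^2\Psi\Big)(t,V_t)\,dt\Big|\le C\|\nabla\Psi\|_\infty+o(1)\|D^2\Psi\|_\infty,
\end{equation}
where $o(1)$ does not depend on $\Psi$.

\smallskip
\noindent{\sc Step 2} (convergence for the interpolated process). Let $\mu_t=\E[\chi(t,V^x_t);V^y_t\in\cdot\,]$ and $\mu=\mu_t(dy)\,dt$. We prove that $\|\mu-f\|\to0$.

Given $\delta\in(0,1)$, use a partition of unity to write $\chi=\sum_i\chi_i$. There are at most $C\delta^{-1-d}$ nonzero terms, each smooth, nonnegative and with support of diameter at most $\delta$. Define $\mu^i$ and $f^i$ like $\mu$ and $f$, with $\chi_i$ in place of $\chi$. Then $\mu^i\to f^i$ narrowly. Let $a_i$ be the value of $\beta\beta^\star$ at a point of the support of $\chi_i$. The matrices $a_i$ and $a_i^{-1}$ are bounded independently of $i$ and $\delta$. Let $\omega(\delta)$ be the sum of $\delta$ and of the modulus of continuity of $\beta\beta^\star$ on the support of $\chi$.

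Take $\Psi(t,x,y)=\chi_i(t,x)\varphi(t,y)$ in~\eqref{fp}. The terms in which $\chi_i$ is differentiated involve only $\varphi$ and $\nabla\varphi$. With $\beta_k=\beta(t_k,\wh X_k)$, assumption (ii) gives
\[
\limsup\E\int\chi_i(t,V^x_t)\,\big|\beta_{\lfloor nt\rfloor}\beta_{\lfloor nt\rfloor}^\star-a_i\big|\,dt\le\omega(\delta)\|f^i\|.
\]
Hence, for some constant $K_i$,
\[
\Big|\int\Big(\partial_t\varphi+\frac12\,a_i:D^2\varphi\Big)d\mu^i\Big|\le K_i\big(\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\big)+\big(\omega(\delta)\|f^i\|+o(1)\big)\|D^2\varphi\|_\infty.
\]
Let $u_i=(f^i-(\mu^i)^{\rm ac})^+$. By Lemma~A, $\limsup\Leb\{u_i>\lambda\}\le C\omega(\delta)\|f^i\|/\lambda$. Moreover $0\le u_i\le f^i$, and $f^i$ vanishes outside a set of measure $C\delta^{1+m}$, since $\psi$ is Lipschitz in $x$. Integrate over $\lambda\in(0,1)$, using the second bound for $\lambda\le\eta$. By the reverse Fatou lemma,
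\[
\limsup\int\min(u_i,1)\le C\eta\,\delta^{1+m}+C\omega(\delta)\|f^i\|\log\frac1\eta,\qquad0<\eta<1.
\]
As $(f-\mu^{\rm ac})^+\le\sum_iu_i$ and $\sum_i\|f^i\|\le1$, we deduce that
\[
\limsup\int\min\big((f-\mu^{\rm ac})^+,1\big)\le C\eta\,\delta^{m-d}+C\omega(\delta)\log\frac1\eta.
\]
If $m=d$, let $\delta\to0$ and then $\eta\to0$. If $\psi$ is linear, then $\omega(\delta)\le C\delta$; take $\eta=\delta^d$ and let $\delta\to0$. In both cases $(f-\mu^{\rm ac})^+\to0$ in measure. This function is dominated by $f$, so it tends to $0$ in $L^1$. Since the masses converge,
\begin{equation}\label{tvint}
\int_0^{t_*}\|\mu_t-f_t\|\,dt=\|\mu-f\|=2\int(f-\mu^{\rm ac})^++\|\mu\|-\|f\|\longrightarrow0.
\end{equation}

\noindent{\sc Step 3} (return to the discretization times). Let $\wt\mu_t$ denote the weighted law in~\eqref{llt}. Fix $\eta\in(0,1/2)$, and let $t\in(t_k,t_{k+1})$ and $s\in(t_{k+1}-\eta\Delta,t_{k+1})$. We claim that, uniformly in $k,s,t$,
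\begin{equation}\label{endpoint}
\|\wt\mu_t-\mu_s\|\le C\eta+o(1).
\end{equation}
By (ii), we may replace both weights by $w=\chi(t_k,\wh X_k)$ at a cost $o(1)$. This weight is a function of $S_k$. On $\{w>0\}$, the matrix $\beta_k$ has a right inverse $\beta_k^+$ of bounded norm. If $R_k^y$ denotes the last $m$ components of $R_k$, then on this event
\[
\wt Y_{k+1}=\wh Y_k+\sqrt\Delta\,\beta_k\Theta_k(Z_{k+1}),\qquad\Theta_k(z)=z+\beta_k^+R_k^y(z),
\]
whereas $V^y_s=\wh Y_k+\beta_k(W_s-W_{t_k})$. Take $\Theta_k$ to be the identity on $\{w=0\}$. By the last two conditions in (iii), $\Theta_k$ tends to the identity in $C^1$ on every ball, in probability and uniformly in $k$.

A map which is $C^1$-close to the identity on a large ball is injective there. By the change of variables formula, it sends ${\cal N}(0;I_q)$ to a law close to ${\cal N}(0;I_q)$ in total variation. On the other hand, the law of $(W_s-W_{t_k})/\sqrt\Delta$ is within $C\eta$ of ${\cal N}(0;I_q)$. Conditioning on $S_k$ proves~\eqref{endpoint}.

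Extend $\mu_t$, $\wt\mu_t$ and $f_t$ by zero outside $(0,t_*)$. Average~\eqref{endpoint} over $s$ and integrate over $t$. We get
\[
\int\|\wt\mu_t-f_t\|\,dt\le C\eta+o(1)+\frac1\eta\int\|\mu_s-f_s\|\,ds+\frac2\eta\sup_{|v|\le\Delta}\int\|f_{t+v}-f_t\|\,dt.
\]
The last two terms tend to $0$, by~\eqref{tvint} and by the continuity of translations in $L^1$. Letting $\eta\to0$ gives~\eqref{llt}.
\end{proof}

\end{document}
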